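\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\def\abel{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\title{Triply periodic finite-genus solutions of Hirota's bilinear difference equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every positive solution of Hirota's bilinear difference equation is shown to
coincide, on any finite part of the lattice, with a finite-genus solution that
is periodic, up to gauge, in all three directions. Any lattice of periods
without short vectors can be prescribed. On a simplex of size $M$, one curve of
genus $(M-1)^2$ serves any compact set of solutions, and this genus is optimal.
Triply periodic solutions are also shown to be dense among the finite-genus
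solutions of each genus, both complex and positive.
\end{abstract}

The subject of this note is the periodic problem, with three independent
periods, for Hirota's bilinear difference equation (HBDE) \cite{Hirota}
\begin{multline}
\tau(k-1,l,m)\,\tau(k+1,l,m)+\tau(k,l-1,m)\,\tau(k,l+1,m)\\
+\tau(k,l,m-1)\,\tau(k,l,m+1)=0 .
\label{hbde}
\end{multline}
Its finite-genus solutions were constructed in \cite{KWZ}. Vekslerchik \cite{V}
derived them directly from Fay's identity and pointed out that they need not be
periodic, since nothing in that identity ties the Abel integrals to the periods
of the surface. One may therefore ask which solutions the construction
produces, and how many of them are periodic.

Krichever \cite{Kr} proved that, among indecomposable principally polarized
abelian varieties, only Jacobians give $\theta$-function solutions. Positive
solutions have been studied through the dimer model. Doubly periodic weights
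are described by $\theta$-functions of M-curves \cite{KO,GK,Fock,BCT}.
Boutillier and de Tili\`ere \cite{BT} showed that any positive weights on a
finite Aztec diamond have such a description, with a curve that depends on the
weights and with one marked point for each train-track. In these results at
most two periods are imposed, and the third direction is a time along which one
moves linearly on a torus. The positive time-periodic solutions known to me are
special. Zamolodchikov periodicity \cite{Volkov} needs walls on which $\tau$
vanishes, and the torsion examples of Borodin and Duits \cite{BD} have genus
one. (Conditions for three periods in a related model, with a number of marked
points growing with the period, appear in \cite{Sergeev}.)

Here I show that periodicity in all three directions imposes no local
restriction. Every positive solution agrees exactly, on any finite set, with a
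triply periodic member of the four-point family of \cite{KWZ,V}. The lattice of
periods may be any lattice without short vectors, one curve serves a whole
compact set of solutions, and its genus is the least possible (Theorem
\ref{main}). On the way I prove that triply periodic solutions are dense among
the finite-genus solutions of each genus (Theorem \ref{dense}).

Three ideas are borrowed. Torsion points are found by computing the rank of a
Betti map, as in \cite{ACZ,Gao} and, for one period on real hyperelliptic
curves, in \cite{Bog,Law}. The complex half of Theorem \ref{dense} could also be
approached by the general criterion of \cite{Gao}. The description of positive
solutions by four flags goes back to \cite{FG}. Nodal M-curves built on planar
networks were introduced by Abenda and Grinevich for KP solitons
\cite{AG1,AG2}.

\bigskip

Equation (\ref{hbde}) connects only points with the same parity of $k+l+m$, so
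it suffices to consider the even ones. Fix $M\ge2$ and parametrize them by the
vectors $n\in\Z^4$ with $|n|=n_1+\dots+n_4=M$, putting $k=n_2+n_3$,
$l=n_1+n_3$, $m=n_1+n_2$. After multiplication of $\tau$ by $(\sqrt{-1})^{\,l^2}$
the HBDE becomes the octahedron recurrence
\begin{equation}
\tau_{13}\tau_{24}=\tau_{12}\tau_{34}+\tau_{14}\tau_{23},
\qquad \tau_{ij}=\tau(n+e_i+e_j),\quad |n|=M-2,
\label{oct}
\end{equation}
where $e_i$ are the unit vectors. A solution is called \emph{positive} if it is
positive in this form. A \emph{gauge transformation}
$\tau\to\tau\prod_i\varphi_i(n_i)$, with arbitrary non-vanishing functions
$\varphi_i$, multiplies the three terms of (\ref{oct}) by a common factor. It
preserves the equation and the ratio
\begin{equation}
Y(n)=\frac{\tau_{12}\tau_{34}}{\tau_{14}\tau_{23}} .
\label{Y}
\end{equation}

The translations form the lattice $\Lambda_0=\{\lambda\in\Z^4:|\lambda|=0\}$.
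Throughout, $\Lambda$ is a sublattice of finite index in $\Lambda_0$, and
$\ell(\Lambda)$ is the Euclidean length of its shortest non-zero vector. A
solution is \emph{$\Lambda$-periodic} if $Y(n+\lambda)=Y(n)$ for all
$\lambda\in\Lambda$. One cannot require a positive $\tau$ itself to be periodic:
the product of the inequalities $\tau_{13}\tau_{24}>\tau_{12}\tau_{34}$ over a
period would be a contradiction.

Let $X$ be a compact Riemann surface of genus $g\ge1$, with canonical cycles
$a_k,b_k$, holomorphic differentials $\omega_k$ normalized by
$\oint_{a_j}\omega_k=\delta_{jk}$, and period matrix $\Omega$. Let $\abel$ be the
Abel map with base point $P_0$, let $E$ be the prime form, and put
\[
\theta(\zeta)=\sum_{p\in\Z^g}\exp\{\pi i\,(p,\Omega p)+2\pi i\,(p,\zeta)\}.
\]
A \emph{configuration} is such a surface with four distinct points
$P_1,\dots,P_4$ and a marking, which fixes the cycles and the paths of
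integration. Configurations form the Teichm\"uller space $\cT$, a connected
complex manifold of dimension $3g+1$. Write $\abel_i=\abel(P_i)$ and
$E_{ij}=E(P_i,P_j)$. Fay's trisecant identity \cite{Fay,Mumford} reads
\begin{equation}
E_{13}E_{24}\,\theta_{13}\theta_{24}
=E_{12}E_{34}\,\theta_{12}\theta_{34}+E_{14}E_{23}\,\theta_{14}\theta_{23},
\qquad \theta_{ij}=\theta(\zeta+\abel_i+\abel_j).
\label{fay}
\end{equation}
It follows that
\begin{equation}
\tau(n)=\prod_{i}\varphi_i(n_i)\;\prod_{i<j}E_{ij}^{\,n_in_j}\;
\theta\Bigl(\zeta+\sum_i n_i\abel_i\Bigr)
\label{sol}
\end{equation}
solves (\ref{oct}). Up to gauge, this is the family of \cite{V}. Call the
configuration \emph{$\Lambda$-periodic} if
\begin{equation}
\sum_i\lambda_i\abel_i\in\Z^g+\Omega\Z^g\qquad\text{for all }\lambda\in\Lambda .
\label{per}
\end{equation}
The quasi-periodicity of $\theta$ then makes (\ref{sol}) $\Lambda$-periodic.

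A configuration is \emph{real} if $X$ is an M-curve, that is, the double of a
disc with $g$ holes, and $P_1,\dots,P_4$ lie in this cyclic order on the outer
oval $X_0$. The cycles $a_k$ are then taken to be the other ovals
$X_1,\dots,X_g$, and the base point and the paths are taken on $X_0$. In this
case $\Omega$ is purely imaginary, the $\abel_i$ are real, $\theta>0$ on $\R^g$,
and $E_{ij}>0$ for $i<j$ in real coordinates oriented along $X_0$; see
\cite[Ch.~VI]{Fay} and \cite{BCT}. So (\ref{sol}) is positive when
$\zeta\in\R^g$ and $\varphi_i>0$. Real configurations form a connected
real-analytic manifold $\cT_+$ of dimension $3g+1$, whose complexified tangent
spaces are those of $\cT$ \cite{Nat}.

\bigskip

I begin with the conditions (\ref{per}). There are $3g$ of them on $3g+1$
moduli, and the task is to show that they are generically independent. Write
\[
Z_i=\abel_i-\abel_4=u_i+\Omega v_i,\qquad u_i,v_i\in\R^g,\quad i=1,2,3.
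\]
This defines real-analytic Betti maps $\beta=(u,v):\cT\to\R^{6g}$ and
$\beta_+=u:\cT_+\to\R^{3g}$.

For $\lambda\in\C^4$ with $|\lambda|=0$, let $\alpha_\lambda$ be the differential
of the third kind with residues $\lambda_i$ at $P_i$ and with zero $a$-periods.
Its vector of $b$-periods is $2\pi i\sum_i\lambda_i\abel_i$. Deform the complex
structure by a Beltrami differential $\varepsilon\mu$ vanishing near the $P_i$.
The increment $\delta\alpha_\lambda$ is a smooth closed form with zero
$a$-periods, and its $(0,1)$-part is $\varepsilon\mu\alpha_\lambda+O(\varepsilon^2)$.
Riemann's bilinear relation gives
\[
\oint_{b_k}\delta\alpha_\lambda=\int_X\omega_k\wedge\delta\alpha_\lambda
=\varepsilon\int_X\omega_k\wedge\mu\alpha_\lambda+O(\varepsilon^2).
\]
Thus the differential of the $k$-th component of $\sum_i\lambda_i\abel_i$ is a
constant multiple of the pairing with the quadratic differential
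$\omega_k\alpha_\lambda$. A quadratic differential that pairs to zero with all
such $\mu$ vanishes. Hence $dZ$ maps onto $\C^{3g}$ provided that, for a basis
$\alpha_0,\alpha_1,\alpha_2$ of the space of the $\alpha_\lambda$, the relation
\begin{equation}
\eta_0\alpha_0+\eta_1\alpha_1+\eta_2\alpha_2=0
\label{syz}
\end{equation}
has no non-zero solution in holomorphic differentials $\eta_j$.

To test this, take the M-curve $y^2=\prod_{j=0}^{2g+1}(x-c_j)$ with real
$c_0<\dots<c_{2g+1}$. The oval $X_k$, $k\ge1$, lies over the interval
$I_k=(c_{2k-1},c_{2k})$. Let the $P_i$ be the four points over two distinct real
numbers $p,q>c_{2g+1}$. A basis is
\[
\alpha_0=\frac{dx}{x-p}-\frac{dx}{x-q},\qquad
\alpha_j=\frac{F_j(x)\,dx}{(x-p)(x-q)\,y}\quad(j=1,2),
\]
where $F_1,F_2$ are real polynomials of degree at most $g+1$, with
$F_1(q)=F_2(p)=0$ and $F_1(p)F_2(q)\ne0$.

Since the $a$-periods vanish, every non-zero real combination of $F_1$ and
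$F_2$ changes sign in each $I_k$. In particular $F_1$ has degree $g+1$, and its
zeros are $q$ and one point in each $I_k$. Suppose that $F_1$ and $F_2$ had a
common zero. It would lie in some $I_k$, and a non-zero real combination would
have a multiple zero there. Counted with multiplicity, this combination would
have at least three zeros in $I_k$ and at least $g+2$ in all, which is
impossible. So $F_1$ and $F_2$ are coprime.

Now put $\eta_j=h_j(x)\,dx/y$ with $\deg h_j<g$. Separating the odd and even
parts of (\ref{syz}) under $y\to-y$ gives $h_0=0$ and $h_1F_1+h_2F_2=0$. Then
$F_1$ divides $h_2$, so $h_1=h_2=0$.

At this real configuration $dZ$ is therefore surjective. Since $v=0$ there, one
has $dZ=du+\Omega\,dv$, so $d\beta$ is surjective. Since $dZ$ is also the
complexification of $d\beta_+$, the latter is surjective too. By analyticity
and connectedness, $\beta$ and $\beta_+$ are submersions on dense open subsets
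of $\cT$ and $\cT_+$. In particular, the image of every non-empty open set
contains a ball of values taken at submersion points.

Regard $\beta$ as a collection of $2g$ real linear forms on $\Lambda_0$, using the
basis $e_i-e_4$, and $\beta_+$ as a collection of $g$ such forms. Condition
(\ref{per}) says that all these forms lie in the dual lattice $\Lambda^*$. By the
transference theorem \cite{Ban}, every real linear form is within distance
$3/(2\ell(\Lambda))$ of $\Lambda^*$. So a given ball contains a point satisfying
(\ref{per}) as soon as $\ell(\Lambda)$ is large. The fibre through a submersion
point is a real curve for $\beta_+$. For $\beta$ it is a complex curve, being
cut out by the holomorphic equations $Z-\Omega v=u$ with constant $u,v$. This
proves the first result.

\begin{theorem}\label{dense}
Let $g\ge1$ and let $O$ be a non-empty open subset of $\cT$ or of $\cT_+$. There
is $\rho$ such that, for every $\Lambda$ with $\ell(\Lambda)>\rho$, the set $O$
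contains a one-parameter family (complex or real, respectively) of
$\Lambda$-periodic configurations.
\end{theorem}

\bigskip

I now turn to arbitrary positive solutions. Put
\[
\Delta_M=\{n\in\Z_{\ge0}^4:|n|=M\},\qquad
\Sigma=\{n\in\Delta_M:n_2n_4=0\}.
\]
A solution on $\Delta_M$ is a function satisfying (\ref{oct}) for
$n\in\Delta_{M-2}$. Each point outside $\Sigma$ equals $n+e_2+e_4$ for exactly one
such $n$. By induction on $n_2+n_4$, arbitrary positive values at the $(M+1)^2$
points of $\Sigma$ extend uniquely to a positive solution on $\Delta_M$.

Let $\cS$ be the quotient of $\R^\Sigma$ by the subspace of functions
$\sum_i\psi_i(n_i)$. For any function $\tau$ without zeros on $\Sigma$, let
$[\tau]\in\cS$ be the class of $\log|\tau|$. Two positive solutions of the same
class agree on $\Delta_M$ after a positive gauge transformation. The $4(M+1)$
values of the $\psi_i$ enter with at least four redundancies: three from
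constants and one from $|n|=M$. Hence
\begin{equation}
\dim\cS\ge(M+1)^2-4M=(M-1)^2 .
\label{dim}
\end{equation}

Fix a compact set $\cK\subset\cS$ and a genus $g\ge(M-1)^2$. Say that a smooth map
into $\cS$ \emph{covers} $\cK$ if each point of $\cK$ is the image of a point at
which the map is a submersion. This property is stable:

\begin{quote}
$(*)$ If $\Phi_s(\xi)$ is smooth in $(s,\xi)$ near the points $(0,\xi)$, and
$\Phi_0$ covers $\cK$, then $\Phi_s$ covers $\cK$ for all small $s$.
\end{quote}

\noindent
Indeed, if $\Phi_0$ is a submersion at $\xi_0$, then
$(s,\xi)\mapsto(s,\Phi_s(\xi))$ is a submersion near $(0,\xi_0)$. Its image
contains a product neighbourhood of $(0,\Phi_0(\xi_0))$, and finitely many such
neighbourhoods suffice for $\cK$.

The plan is to cover $\cK$ first by matrices, then by line bundles on a nodal
curve, and finally by the vectors $\zeta$ of one smooth real configuration.

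\medskip

Let $G$ be an $M\times M$ matrix with rows and columns numbered from $0$ to
$M-1$. For $n\in\Delta_M$, let $\tau_G(n)$ be its minor with rows and columns
\[
\{0,\dots,n_2-1\}\cup\{M-n_3,\dots,M-1\}
\qquad\text{and}\qquad\{n_1,\dots,M-n_4-1\},
\]
respectively. Multiplying $G$ on either side by an invertible diagonal matrix
changes $\tau_G$ by a gauge factor. For $1\le j\le M-1$, let $J_j(t)$ be the
identity matrix with an extra entry $t$ in position $(j-1,j)$, and let
$J_{-j}(t)$ be its transpose. I use two results of Fomin and Zelevinsky
\cite{FZ} on totally positive matrices, that is, matrices with all minors
positive.

\begin{quote}
(a) The $M^2$ chamber minors of any double wiring diagram give a diffeomorphism
from the set of totally positive matrices onto $\R_{>0}^{M^2}$.

(b) Take two reduced words for the longest permutation of $M$ letters, written
with positive and with negative indices, and shuffle them. The product of a
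positive diagonal matrix and of the corresponding factors $J_j(t)$, $t>0$,
parametrizes the totally positive matrices diffeomorphically.
\end{quote}

\noindent
In (b) the diagonal matrix may stand anywhere, since moving it only rescales the
parameters.

On the face $n_2=0$, the minors $\tau_G$ have the last rows and any interval of
columns. On the face $n_4=0$, they have the last columns, and the rows form the
complement of an interval. These are the chamber minors of a double wiring
diagram in which all column crossings precede all row crossings. The only
repetitions among them are $\tau_G=1$ on the edge $n_2=n_3=0$ and
$\tau_G=\det G$ on the edge $n_1=n_4=0$. Any positive function on $\Sigma$ can be
made equal to $1$ on the first edge by a choice of $\varphi_1$, and then
constant on the second edge by a choice of $\varphi_2$ with $\varphi_2(0)=1$. So,
by (a), $G\mapsto[\tau_G]$ is a surjective submersion from the totally positive
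matrices to $\cS$.

In (b), put the positive word first. Choose it to begin with $1,\dots,M-1$, and
choose the negative word to end with $-1,\dots,-(M-1)$. The parameters in each
of these two blocks can be made equal to $1$ by a diagonal conjugation. Hence
every totally positive matrix can be written as $G=D_1B'N(\xi)BD_2$, where
$D_1,D_2$ are diagonal and
\begin{gather*}
B'=J_1(1)\cdots J_{M-1}(1),\qquad B=J_{-1}(1)\cdots J_{-(M-1)}(1),\\
N(\xi)=\mathrm{diag}(d_0,\dots,d_{M-1})\,J_{j_1}(t_1)\cdots J_{j_r}(t_r).
\end{gather*}
Here $r=(M-1)(M-2)$, the indices $j_\nu$ are fixed, and the positive parameters
$\xi=(d,t)$ depend smoothly on $G$. The surjective submersion
$G\mapsto[\tau_G]$ thus factors through $\xi\mapsto[\tau_{B'N(\xi)B}]$, so the
latter map covers $\cK$. By $(*)$ this remains true if further factors
$J_1(t)$ with small $t>0$ are appended to $N$. So I may assume that
\begin{equation}
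r=g-M+1 .
\label{r}
\end{equation}

The matrix $B$ has ones on the diagonal and just below it, and zeros elsewhere.
Also $B'=\sigma(B^T)^{-1}\sigma$, where $\sigma=\mathrm{diag}((-1)^j)$. The point
of this form is that $B$ is a limit of rescaled Vandermonde matrices. For $R>1$
put $w_j=R^{2j}$ and $V_{jk}=w_j^{\,k}$. Then $V=Q_1UQ_2$, with
\[
Q_1=\mathrm{diag}(R^{\,j^2-j}),\qquad Q_2=\mathrm{diag}(R^{\,j^2+j}),\qquad
U_{jk}=R^{-(j-k)(j-k-1)} .
\]
The matrix $U$ is a polynomial in $1/R$ with constant term $B$. Since $V$ is
symmetric, one also has $V=Q_2U^TQ_1$, and therefore
\[
V^{-1}\sigma NV
=Q_1^{-1}\sigma\,\bigl\{\sigma(U^T)^{-1}\sigma\,(Q_2^{-1}NQ_1)\,U\bigr\}\,Q_2 .
\]
The substitution $N\to Q_2^{-1}NQ_1$ only rescales $\xi$, and the diagonal
factors outside the braces do not affect the class in $\cS$. Applying $(*)$ with
the parameter $1/R$ and fixing a large $R$, one finds that
\begin{equation}
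\xi\mapsto[\tau_{G(\xi)}]\quad\text{covers }\cK,
\qquad\text{where }G(\xi)=V^{-1}\sigma N(\xi)V .
\label{cover}
\end{equation}

\medskip

The next step is to realize $G(\xi)$ on a nodal curve that does not depend on
$\xi$. Draw $M$ horizontal wires, numbered from $0$ to $M-1$. Join their left ends
to a vertex $C$ and their right ends to a vertex $C'$. Each factor
$J_{j_\nu}(t_\nu)$ of $N$ adds a multiple of one coordinate of a vector to an
adjacent coordinate. Represent it by a vertical bridge, whose \emph{tail} is on
the wire of the first coordinate and whose \emph{head} is on the wire of the
second. Place the bridges from left to right in the order in which the factors
act. By (\ref{r}), the resulting plane graph has $r+M-1=g$ bounded faces.

Replace each vertex by a projective line and each edge by a node. On $C$ and
$C'$ put the node of the $j$-th wire at the point $w=w_j$. On the other lines put
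the three nodes at any fixed real points. Let $P_1,P_4$ be the points
$w=0,\infty$ of $C$, and let $P_2,P_3$ be the points $w=0,\infty$ of $C'$.

Define a real line bundle $L(\xi)$ of degree $M-1$ on $C$ and $C'$, of degree
$1$ at the heads, and of degree $0$ at the tails. It is glued by choosing real
trivializations at the nodes, so that a section has a numerical value on each
edge. They are chosen as follows.
\begin{itemize}
\item On $C$ a section is a polynomial $f(w)$ of degree less than $M$, and its
value on the $j$-th wire is $f(w_j)$.
\item At a tail the three values are equal.
\item At the $\nu$-th head the values on the right edge, the left edge and the
bridge satisfy $f_{\rm right}=f_{\rm left}+t_\nu f_{\rm bridge}$.
\item On $C'$ a section is a polynomial $h(w)$ of degree less than $M$, and its
value on the $j$-th wire is $(-1)^jh(w_j)/d_j$.
\end{itemize}
The third choice is possible because the values of a section of degree one at
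three points obey a single linear relation, with non-zero coefficients.

Reading from left to right, one sees that $f$ is arbitrary and determines the
global section. The coefficient vectors of $f$ and $h$ satisfy
$Vh=\sigma NVf$, that is, $h=G(\xi)f$. So $L(\xi)$ has $M$ independent sections.
Its degree is $2(M-1)+r=g+M-1$, so $H^1(L(\xi))=0$ by the Riemann--Roch theorem.

For any line bundle with an $M$-dimensional space of sections, and for
$n\in\Delta_M$, let $W(n)$ be the determinant of the $M$ linear forms given by
the first $n_i$ Taylor coefficients at $P_i$, $i=1,\dots,4$. A change of the
basis, of the local coordinates or of the local trivializations changes $W$ by
a gauge factor. For $L(\xi)$ these forms are the lowest $n_1$ and the highest
$n_4$ coefficients of $f$, and the lowest $n_2$ and the highest $n_3$
coefficients of $h$. Hence $|W|=|\tau_{G(\xi)}|$.

\medskip

Now smooth the curve. The real line divides each component into two discs.
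Choose the one along whose boundary the nodes follow the counterclockwise order
of the edges in the plane. At each node take real local coordinates $z,z'$ in
which the chosen discs are $\mathrm{Im}\,z>0$ and $\mathrm{Im}\,z'>0$. Replace
$zz'=0$ by $zz'=-s$, with small $s>0$.

The chosen discs are then glued into a thickening of the plane graph, which is
a disc with $g$ holes, and the new curve $X$ is its double. The outer oval passes
through the points $\infty,0$ of $C$ and then through the points $0,\infty$ of
$C'$. So $(X;P_1,\dots,P_4)$ is a real configuration.

Extend the trivializations at the nodes to real trivializations near them, and
use these to glue the bundle across the necks. This gives a family of line
bundles of degree $g+M-1$, holomorphic in $(s,\xi)$ and real for real values of
the parameters. Since $H^1$ vanishes at $s=0$, their sections form a holomorphic
vector bundle of rank $M$ near each point $(0,\xi)$. Thus $W$ is smooth in
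$(s,\xi)$. By (\ref{cover}) and $(*)$, one can fix $s>0$ so that
$\xi\mapsto[W]$ covers $\cK$ on the smooth curve $X$. I keep the notation
$L(\xi)$ for the bundles on $X$.

To get solutions that are positive on the whole lattice, one has to locate
$L(\xi)$ in the real Picard variety. I claim that it has odd degree on each of
the ovals $X_1,\dots,X_g$. Such an oval runs around a bounded face and consists
of arcs between consecutive nodes. Call an arc negative if a real section
without zeros on it has values of opposite signs at its ends. The degree on the
oval is odd exactly when the number of negative arcs is odd.

There are no negative arcs at the tails. The arcs between $w_{j-1}$ and $w_j$ are
not negative on $C$ and are negative on $C'$, as constant polynomials show. At a
head, test each arc with the section that vanishes at the third node. Since
$t_\nu>0$, only the arc between the left edge and the bridge is negative. Each
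bounded face lies between two adjacent wires and is closed on the right either
by a bridge or by $C'$. So it has exactly one negative arc, and the claim
follows.

The bundle $L(\xi)(-MP_0)$ has degree $g-1$ and is odd on $g$ ovals. It has no
sections, since a non-zero real section would have at least $g$ zeros. The
parities are locally constant, so the same holds throughout its component of the
real Picard variety. By Riemann's theorem, identify the bundles of degree $g-1$
with the points of the Jacobian so that those with sections are the zeros of
$\theta$. The real components are then the images of
$\R^g+\frac12\Omega v$, $v\in\{0,1\}^g$. Each component with $v\ne0$ contains an
odd half-period, at which $\theta$ vanishes. Therefore $L(\xi)(-MP_0)$
corresponds to a \emph{real} vector. Denote it by $-\zeta(\xi)$; locally it
depends smoothly on $\xi$.

For a basis $f_1,\dots,f_M$ of sections of $L(\xi)$, Fay's determinant formula
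\cite[Ch.~II]{Fay} states that
\[
\det\bigl(f_a(z_b)\bigr)=c\,\prod_{b}\chi(z_b)\prod_{a<b}E(z_a,z_b)\;
\theta\Bigl(\zeta(\xi)+\sum_b\abel(z_b)\Bigr),
\]
where $c\ne0$ and $\chi$ is holomorphic and non-vanishing near each $P_i$. Divide
the points $z_b$ into groups of $n_i$ points near $P_i$. Divide both sides by the
Vandermonde determinants of the groups, and let each group merge at its point.
The left side tends to $W(n)$. The right side tends to (\ref{sol}) with
$\zeta=\zeta(\xi)$, up to gauge.

Let $\Phi_X(\zeta)\in\cS$ denote the class of the solution (\ref{sol}), for
$\zeta\in\R^g$. I have shown that $[W]=\Phi_X(\zeta(\xi))$, so $\Phi_X$ covers
$\cK$. The map $\Phi_X$ depends smoothly on the configuration. By $(*)$ once more,
it covers $\cK$ for all configurations in a non-empty open set $O\subset\cT_+$.
By Theorem \ref{dense}, $O$ contains a $\Lambda$-periodic configuration whenever
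$\ell(\Lambda)$ is large.

It remains to take for $\cK$ the set of classes of a given compact set of
solutions. Equality of classes gives equality on $\Delta_M$ for suitable positive
$\varphi_i(0),\dots,\varphi_i(M)$, and the other values of the $\varphi_i$ may be
set equal to $1$. Conversely, if $g<(M-1)^2$, then by (\ref{dim}) the image of the
smooth map $\Phi_X:\R^g\to\cS$ has measure zero. It cannot contain the classes of
an open set of solutions. This completes the proof of the main result.

\begin{theorem}\label{main}
Let $M\ge2$ and $g\ge(M-1)^2$, and let $K$ be a compact set of positive solutions
of (\ref{oct}) on $\Delta_M$. There is $\rho$ such that, for every $\Lambda$ with
$\ell(\Lambda)>\rho$, there exists one $\Lambda$-periodic real configuration of
genus $g$ with the following property. Every $\tau\in K$ is the restriction to
$\Delta_M$ of a positive $\Lambda$-periodic solution (\ref{sol}), with
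$\zeta\in\R^g$ and $\varphi_i>0$.

If $K$ has an interior point, then no real configuration of genus less than
$(M-1)^2$, periodic or not, represents all solutions in $K$ in this way.
\end{theorem}

The lattices $|n|=M$ for different $M$ are translates of one another, and every
finite set fits into a translate of some $\Delta_M$. Hence:

\begin{corollary}\label{cor}
Every positive solution of (\ref{oct}) on the whole lattice coincides, on any
given finite set, with a positive triply periodic finite-genus solution. In
particular, the latter are dense among all positive solutions in the topology of
pointwise convergence.
\end{corollary}

\bigskip

Some comments are in order. The corollary can be stated without any mention of
gauge. Place each ratio (\ref{Y}) at the centre $(k,l,m)$ of its octahedron. These
ratios satisfy the $Y$-system
\[
Y(k,l+1,m)\,Y(k,l-1,m)=
\frac{\bigl(1+Y(k,l,m+1)\bigr)\bigl(1+Y(k,l,m-1)\bigr)}
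{\bigl(1+Y(k+1,l,m)^{-1}\bigr)\bigl(1+Y(k-1,l,m)^{-1}\bigr)},
\]
which governs the face weights under domino shuffling. Every positive solution
of this system comes from a positive $\tau$. To see this, solve (\ref{Y}) for
$\tau$ on the planes $l=0$ and $l=1$, row by row in $m$, and continue by
(\ref{oct}). So any finite window of any positive solution of the $Y$-system
occurs in a positive solution that is periodic in both space directions and in
time.

It is also useful to compare the argument with the spectral method of
\cite{KO,GK,Fock}. There one would extend the given data periodically in two
directions and pass to the spectral curve. The data then determine the curve,
and perturbing the curve to gain a third period may destroy the agreement with
them. Here the data are absorbed entirely by the vector $\zeta$, so all $3g+1$
moduli remain free for the $3g$ conditions (\ref{per}). The method does not give
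an explicit value of $\rho$.

Finally, three is the largest number of variables for which Theorem \ref{dense}
holds in every genus. The Hirota system in $d$ variables uses $d+1$ points on
$X$, and periodicity in all directions means that the $d$ differences
$P_i-P_{d+1}$ are torsion. Gao and Habegger \cite{GH} proved the following for an
irreducible subvariety of a complex abelian scheme of relative dimension $e$: if
the union of its multiples is Zariski dense in the scheme, and its torsion points
are Zariski dense in it, then its dimension is at least $e$. Apply this to the
section $(P_i-P_{d+1})_{i\le d}$ of the $d$-th power of the universal Jacobian,
over the moduli space of $(d+1)$-pointed curves with a level structure. Its
multiples are dense, because the generic Jacobian has endomorphism ring $\Z$ and
generic points satisfy no linear equivalence. So density of the periodic
configurations requires $3g-2+d\ge dg$, which fails whenever $d\ge4$ and $g\ge3$.
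This does not exclude special periodic curves of growing genus, and I do not
know whether Corollary \ref{cor} extends to $d\ge4$.

\begin{thebibliography}{99}

\bibitem{Hirota} R. Hirota, Discrete analogue of a generalized Toda equation,
J. Phys. Soc. Japan 50 (1981) 3785--3791.

\bibitem{KWZ} I. Krichever, P. Wiegmann, A. Zabrodin, Elliptic solutions to
difference non-linear equations and related many-body problems,
Commun. Math. Phys. 193 (1998) 373--396.

\bibitem{V} V. E. Vekslerchik, Finite-genus solutions for the Hirota's bilinear
difference equation, arXiv:nlin/0002005.

\bibitem{Kr} I. Krichever, Characterizing Jacobians via trisecants of the Kummer
variety, Ann. of Math. 172 (2010) 485--516.

\bibitem{KO} R. Kenyon, A. Okounkov, Planar dimers and Harnack curves,
Duke Math. J. 131 (2006) 499--524.

\bibitem{GK} A. B. Goncharov, R. Kenyon, Dimers and cluster integrable systems,
Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013) 747--813.

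\bibitem{Fock} V. V. Fock, Inverse spectral problem for GK integrable system,
arXiv:1503.00289.

\bibitem{BCT} C. Boutillier, D. Cimasoni, B. de Tili\`ere, Minimal bipartite
dimers and higher genus Harnack curves, arXiv:2112.12622.

\bibitem{BT} C. Boutillier, B. de Tili\`ere, Fock's dimer model on the Aztec
diamond, arXiv:2405.20284.

\bibitem{Volkov} A. Yu. Volkov, On the periodicity conjecture for Y-systems,
Commun. Math. Phys. 276 (2007) 509--517.

\bibitem{BD} A. Borodin, M. Duits, Biased $2\times2$ periodic Aztec diamond and
an elliptic curve, arXiv:2203.11885.

\bibitem{Sergeev} S. Sergeev, Classical integrable field theories in discrete
$2+1$ dimensional space-time, arXiv:0902.4265.

\bibitem{ACZ} Y. Andr\'e, P. Corvaja, U. Zannier, The Betti map associated to a
section of an abelian scheme, arXiv:1802.03204.

\bibitem{Gao} Z. Gao, Generic rank of Betti map and unlikely intersections,
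arXiv:1810.12929.

\bibitem{Bog} A. B. Bogatyrev, Effective computation of Chebyshev polynomials
for several intervals, Sb. Math. 190 (1999) 1571--1605.

\bibitem{Law} B. Lawrence, A density result for real hyperelliptic curves,
arXiv:1703.10765.

\bibitem{FG} V. Fock, A. Goncharov, Moduli spaces of local systems and higher
Teichm\"uller theory, Publ. Math. IH\'ES 103 (2006) 1--211.

\bibitem{AG1} S. Abenda, P. G. Grinevich, Reducible M-curves for Le-networks in
the totally-nonnegative Grassmannian and KP-II multiline solitons,
arXiv:1805.05641.

\bibitem{AG2} S. Abenda, P. G. Grinevich, Parametrization of positroid cells by
Dubrovin--Natanzon Cartier divisors on maximal Mumford curves, arXiv:2508.08426.

\bibitem{Fay} J. D. Fay, Theta Functions on Riemann Surfaces, Lecture Notes in
Math. 352, Springer, 1973.

\bibitem{Mumford} D. Mumford, Tata Lectures on Theta II, Birkh\"auser, 1984.

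\bibitem{Nat} S. M. Natanzon, Moduli of Riemann Surfaces, Real Algebraic Curves,
and Their Superanalogs, Amer. Math. Soc., 2004.

\bibitem{Ban} W. Banaszczyk, New bounds in some transference theorems in the
geometry of numbers, Math. Ann. 296 (1993) 625--635.

\bibitem{FZ} S. Fomin, A. Zelevinsky, Double Bruhat cells and total positivity,
J. Amer. Math. Soc. 12 (1999) 335--380.

\bibitem{GH} Z. Gao, P. Habegger, The relative Manin--Mumford conjecture,
arXiv:2303.05045.

\end{thebibliography}

\end{document}
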